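\documentclass[a4paper]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\title{The number of summands of a presilting complex}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exm}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\add}{\operatorname{add}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Perf}{\operatorname{Perf}}
\newcommand{\lto}{\longrightarrow}
\def\bbQ{\mathbb Q}
\def\bbR{\mathbb R}
\def\bbZ{\mathbb Z}
\def\Si{\Sigma}

\begin{document}

\begin{abstract}
Demonet's conjecture on lattice points in the $g$-vector fan is shown
to be equivalent to a Lipschitz estimate for the number of summands of
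a presilting complex. The conjecture is proved when almost all
exchange triangles have at most two middle terms, and also when almost
all have at least two. The general case remains open.
\end{abstract}

\maketitle

\section{Introduction}

The two-term presilting complexes over a finite dimensional algebra
form a fan in the real Grothendieck group. This fan fills the whole
space precisely when it is finite \cite{As2021}, and the algebra is
then called $\tau$-tilting finite. Demonet's conjecture predicts that
it suffices to test lattice points: an algebra should be
$\tau$-tilting finite as soon as it is \emph{$E$-finite}, which means
that its fan contains the lattice; see \cite{De2017} and
\cite[Conjecture~3.3]{Pf2023}.

The question has gained weight through a recent theorem of Mousavand
and Paquette, who show that an algebra which is not $E$-finite has
infinitely many bricks of the same dimension \cite{MP2026}. So
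Demonet's conjecture implies the second Brauer--Thrall conjecture for
bricks. The latter is known for various classes of algebras whose
modules are well understood, for instance for special biserial
algebras \cite{STV2021}. A survey is given in \cite{MP2025}.

We do not settle Demonet's conjecture. What we do is to turn it into a
numerical estimate and to establish this estimate in two opposite
situations, without any assumption on the representation type. Over an
$E$-finite algebra each lattice point is the class of a unique
presilting complex, and we count its indecomposable summands.
Dirichlet's approximation theorem shows that the fan is finite when
this count is a Lipschitz function. The function bends along a wall
according to the number of middle terms of the exchange triangle, the
value two being neutral. It follows that a counterexample must have
infinitely many exchange triangles with fewer than two middle terms,
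and also infinitely many with more than two. Another consequence
concerns the theorem of Schroll and Treffinger that a bound for all
$c$-vectors forces $\tau$-tilting finiteness \cite{ST2020}. Over an
$E$-finite algebra it is enough to bound the sum of the $c$-vectors of
each silting complex.

The closest earlier work is due to Aoki, Higashitani, Iyama, Kase, and
Mizuno \cite{AHIKM2022}. They found the connection between convexity
and exchange triangles with at most two middle terms, and for a finite
fan they use it to decide when the $g$-polytope is convex. In our
setting finiteness is the conclusion, so the passage from local to
global convexity needs an argument. It rests on a descent for the
$E$-invariant of Derksen and Fei \cite{DF2015}, which is carried out
in an appendix. The weights that we use are modelled on the
subadditive functions in \cite{HPR1980}.

\section{The weights of a fan}

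Let $L$ be a free abelian group of rank $n$. We fix a basis and write
$|x|$ for the maximum norm on $L_\bbR=L\otimes\bbR$. A \emph{cone} is
a set $\sum_{i=1}^r\bbR_{\ge 0}x_i$ such that its \emph{generators}
$x_1,\ldots,x_r$ are part of a basis of $L$. A \emph{fan} is a
non-empty and possibly infinite set $\Phi$ of cones which is closed
under taking faces, such that any two cones meet in a common face and
each cone is a face of a \emph{chamber}, that is, of a cone in $\Phi$
of dimension $n$. The union of all cones is denoted by $|\Phi|$.

For $\sigma\in\Phi$ set $L/\sigma:=L/(L\cap\bbR\sigma)$. The images in
$(L/\sigma)_\bbR$ of the cones containing $\sigma$ are pairwise
distinct and form a fan $\Phi/\sigma$. Its own quotients are the fans
$\Phi/\tau$ with $\tau\supseteq\sigma$.

A \emph{wall} is a cone $\tau$ of dimension $n-1$ that is a face of
two chambers. Let $u_1,\ldots,u_{n-1}$ be its generators and let
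$x,x'$ be the remaining generators of these chambers. The chambers lie
on opposite sides of $\tau$, and therefore
\[x+x'=a_1u_1+\cdots+a_{n-1}u_{n-1}\qquad(a_i\in\bbZ).\]
We call $\Phi$ \emph{positive} if $a_i\ge 0$ for all walls and all
$i$. There is a surjective linear map $\nu_\tau\colon L\to\bbZ$ that
vanishes on each $u_i$, and it is unique up to sign.

A function $f\colon|\Phi|\to\bbR$ is \emph{piecewise linear} if it is
linear on each cone. Its values on the generators may be chosen
freely. The \emph{defect} of $f$ at the wall $\tau$ is
\[\Delta_\tau f:=f(x)+f(x')-\sum_i a_if(u_i).\]

\begin{defn}
Let $\Phi$ be a fan and $f$ a piecewise linear function.
\begin{enumerate}
\item $\Phi$ is \emph{rationally complete} if for all $\sigma\in\Phi$
  and $x,y\in L/\sigma$ the segment $[x,y]$ is covered by finitely
  many cones of $\Phi/\sigma$.
\item $f$ is a \emph{weight} if there is a constant $C$ with
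  $1\le f(x)\le C$ for all generators $x$.
\item $f$ is \emph{almost convex} if its defects are bounded below and
  the walls with negative defect lie in finitely many hyperplanes.
\end{enumerate}
\end{defn}

Rational completeness passes to each $\Phi/\sigma$ and implies
$L\otimes\bbQ\subseteq|\Phi|$. In this case we call $f$
\emph{Lipschitz} if there is a constant $K$ with
$|f(x)-f(y)|\le K|x-y|$ for all $x,y\in L$. The same inequality then
holds on $L\otimes\bbQ$, since $f$ is positively homogeneous.

We begin with a few simple observations.

\begin{lem}\label{le:basic}
Let $f$ be piecewise linear and $\sigma\in\Phi$.
\begin{enumerate}
\item On the union of the two chambers at a wall $\tau$ the function
  $f-\frac12(\Delta_\tau f)|\nu_\tau|$ is linear.
\item Let $\lambda$ be a linear form that agrees with $f$ on
  $\sigma$. Then $f-\lambda$ induces a piecewise linear function
  $f/\sigma$ on $\Phi/\sigma$, and its defects are those of $f$ at the
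  walls containing $\sigma$.
\item If $\Phi$ is rationally complete and $\Phi/\sigma$ is finite,
  then the chambers containing $\sigma$ cover a neighbourhood of each
  point $z$ in the relative interior of $\sigma$.
\end{enumerate}
\end{lem}
\begin{proof}
For (1) note that $|\nu_\tau|$ takes the value one at $x$ and at
$x'$. So the difference respects the linear relation between
$x,x',u_1,\ldots,u_{n-1}$. Part (2) holds because $f-\lambda$ vanishes
on $\sigma$ and linear forms have defect zero.

In (3) the set $|\Phi/\sigma|$ is closed and contains all rational
points, so it is the whole space. Thus each $v\in L_\bbR$ can be
written as $\sum b_ix_i$, where the $x_i$ generate a chamber
containing $\sigma$ and $b_i\ge 0$ for $x_i\not\in\sigma$. Only
finitely many chambers occur, so all $b_i$ are small when $v$ is
small. Then $z+v$ lies in that chamber.
\end{proof}

The next result is our source of finiteness.

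\begin{prop}\label{pr:dirichlet}
A rationally complete fan that admits a Lipschitz weight is finite.
\end{prop}
\begin{proof}
Let $w$ be such a weight, with constants $C$ and $K$. A non-zero point
$y\in L$ is a non-empty sum of generators of some cone, and therefore
$w(y)\ge 1$. Fix an integer $Q\ge\max(2,2K)$ and let $x$ be a
generator. Dirichlet's theorem on simultaneous approximation provides
an integer $1\le q\le Q^n$ and a point $y\in L$ such that
\[|v-y|\le 1/Q\qquad\text{for}\qquad v:=qx/|x|.\]
We have $y\neq 0$ since $|v|=q\ge 1$. Thus
\[1\le w(y)\le w(v)+K/Q\le CQ^n/|x|+1/2.\]
This yields $|x|\le 2CQ^n$, so there are only finitely many generators.
\end{proof}

For a positive fan the Lipschitz condition can be replaced by a
condition on the walls.

\begin{prop}\label{pr:convex}
Let $\Phi$ be a positive and rationally complete fan. If there is a
weight $w$ such that $w$ or $-w$ is almost convex, then $\Phi$ is
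finite.
\end{prop}

The proof is by induction, and the following lemma provides the
inductive step.

\begin{lem}\label{le:lipschitz}
Let $\Phi$ be rationally complete and suppose that $\Phi/\sigma$ is
finite for all $\sigma\neq 0$. Then every almost convex function $f$
is Lipschitz.
\end{lem}
\begin{proof}
Choose $c\ge 0$ such that all defects are at least $-2c$. Choose walls
$\tau_1,\ldots,\tau_r$ such that each wall with negative defect spans
the same hyperplane as some $\tau_j$. It suffices to prove the
Lipschitz estimate for
\[F:=f+c\,|\nu_{\tau_1}|+\cdots+c\,|\nu_{\tau_r}|.\]
This function is convex near each interior point of a chamber. By
Lemma~\ref{le:basic}(1) it is also convex near each point in the
relative interior of a wall.

We claim that $F$ is convex near each non-zero point $z\in|\Phi|$. By
Lemma~\ref{le:basic}(3) there is an open ball $B$ around $z$ that is
covered by finitely many chambers. In particular, $F$ is continuous on
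$B$. Let $Z$ be the union of the faces of these chambers that have
dimension at most $n-2$. A point of $B\setminus Z$ lies in the
interior of a chamber or in the relative interior of a face of
dimension $n-1$. Such a face is a wall, because the chambers
containing the point cover a neighbourhood of it. Thus $F$ is convex
on each segment in $B$ that avoids $Z$. Every segment in $B$ is a
limit of such segments, and the claim follows.

Now let $x\in L$ and let $e$ or $-e$ be one of the fixed basis
vectors. If $x$ and $e$ are linearly independent, then the segment
$[x,e]$ lies in $|\Phi|\setminus\{0\}$. So $F$ is convex on it, and
homogeneity gives
\[F(x+e)-F(x)\le F(e).\]
Otherwise $x\in\bbZ e$, and the left hand side equals $F(e)$ or
$-F(-e)$. Thus $F(x+e)-F(x)$ is bounded above, independently of $x$
and $e$. Replacing $(x,e)$ by $(x+e,-e)$ shows that it is also bounded
below. It follows that $F$ is Lipschitz.
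\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr:convex}]
We show by descending induction on the dimension of $\sigma$ that
$\Phi/\sigma$ is finite. This is clear for a chamber. Suppose that
$\Phi/\tau$ is finite for all $\tau\supsetneq\sigma$, so that
Lemma~\ref{le:lipschitz} applies to $\Phi/\sigma$.

Let $w'$ be the piecewise linear function that agrees with $w$ on the
generators of $\sigma$ and vanishes on all other generators. At a wall
$\tau\supseteq\sigma$ positivity yields
\[\Delta_\tau w'=-\sum_{u_i\in\sigma}a_iw(u_i)\le 0.\]
We form $w/\sigma$ and $w'/\sigma$ as in Lemma~\ref{le:basic}(2),
using the same linear form for both. Then $-w'/\sigma$ is almost
convex, and so is one of $\pm w/\sigma$. Thus $w/\sigma$ and
$w'/\sigma$ are Lipschitz by Lemma~\ref{le:lipschitz}. Their
difference takes the value $w(x)$ at the generator of $\Phi/\sigma$
that is the image of a generator $x$. So it is a Lipschitz weight, and
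$\Phi/\sigma$ is finite by Proposition~\ref{pr:dirichlet}. The case
$\sigma=0$ is the assertion.
\end{proof}

\section{The fan of an algebra}

Let $A$ be a finite dimensional algebra over an algebraically closed
field, and let $\Perf(A)$ be the homotopy category of bounded
complexes of finitely generated projective modules, with suspension
$\Si$. The classes of the indecomposable projective modules
$P_1,\ldots,P_n$ form a basis of $L:=K_0(\Perf(A))$. All complexes
that we consider are \emph{two-term}, so concentrated in degrees $-1$
and $0$, and they are taken up to isomorphism in $\Perf(A)$. A complex
$T$ is \emph{presilting} if $\Hom(T,\Si T)=0$, and \emph{silting} if
in addition it has $n$ non-isomorphic indecomposable summands. The
algebra is \emph{$\tau$-tilting finite} if there are only finitely
many basic silting complexes.

We use the following facts from \cite[\S\S2,3,5]{AIR2014} and
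\cite[\S6]{DIJ2019}.

\begin{enumerate}
\item[(a)] A presilting complex is determined by its class in $L$. It
  is a summand of a silting complex, and the indecomposable summands
  of a silting complex yield a basis of $L$.
\item[(b)] The cones generated by the indecomposable summands of
  presilting complexes form a fan $\Phi(A)$.
\item[(c)] A basic presilting complex $U$ with $n-1$ summands, called
  \emph{almost silting}, is completed to a silting complex by exactly
  two indecomposable complexes. In a suitable order they fit into an
  \emph{exchange triangle}
  \[X_U\lto Y_U\lto X'_U\lto\Si X_U\qquad\text{with}\qquad Y_U\in\add U.\]
\end{enumerate}

Thus the walls of $\Phi(A)$ correspond to the almost silting
complexes, and $\Phi(A)$ is positive. We write $m(U)$ for the
\emph{number of middle terms}, that is, the number of indecomposable
summands of $Y_U$ counted with multiplicity. The \emph{$c$-vectors} of
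a silting complex $T$ are the elements of the basis of $\Hom(L,\bbZ)$
that is dual to the one in (a), and $\gamma(T)$ denotes their sum. The
\emph{$c$-vector} of $U$ is the form $\pm\nu_\tau$ given by its wall
$\tau$.

The algebra $A$ is \emph{$E$-finite} if each $g\in L$ is the class of
a presilting complex $T_g$. In this case let $\ell(g)$ be the number
of indecomposable summands of $T_g$, again counted with multiplicity.

\begin{thm}\label{th:main}
For an $E$-finite algebra $A$ the following are equivalent.
\begin{enumerate}
\item $A$ is $\tau$-tilting finite.
\item The integers $\ell(g+[P_i])-\ell(g)$ with $g\in L$ and
  $1\le i\le n$ are bounded.
\item The sums $\gamma(T)$ with $T$ silting form a finite set.
\item We have $m(U)\le 2$ for all but finitely many almost silting $U$.
\item The $c$-vectors of the almost silting $U$ with $m(U)\le 1$ form a
  finite set.
\item There is a weight $w$ on $\Phi(A)$ such that the numbers
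  \[w([X_U])+w([X'_U])-w([Y_U])\]
  are non-negative for all but finitely many $U$, or non-positive for
  all but finitely many $U$.
\end{enumerate}
\end{thm}

Note that (5) holds when $m(U)\ge 2$ for all but finitely many $U$.
The link with the previous section is the following lemma, which is
proved in Appendix~\ref{se:planes}.

\begin{lem}\label{le:complete}
If $A$ is $E$-finite, then $\Phi(A)$ is rationally complete.
\end{lem}

\begin{proof}[Proof of Theorem~\ref{th:main}]
The function $\ell$ is the restriction to $L$ of the weight that takes
the value one at each generator, and we denote this weight by $\ell$
as well. It agrees with $\gamma(T)$ on the chamber of $T$, and its
defect at the wall of $U$ equals $2-m(U)$.

It is clear that (1) implies each of (3)--(6).

(3) $\Rightarrow$ (2) By Lemma~\ref{le:complete} the segment from $g$
to $g+[P_i]$ can be cut into finitely many pieces, each lying in a
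chamber. So $\ell(g+[P_i])-\ell(g)$ is a convex combination of numbers
of the form $\gamma(T)([P_i])$.

(2) $\Rightarrow$ (1) The weight $\ell$ is Lipschitz, and we apply
Lemma~\ref{le:complete} and Proposition~\ref{pr:dirichlet}.

For the remaining implications we combine Lemma~\ref{le:complete} with
Proposition~\ref{pr:convex}.

(4) $\Rightarrow$ (1) Only finitely many defects of $\ell$ are
negative, so $\ell$ is almost convex.

(5) $\Rightarrow$ (1) The defects $m(U)-2$ of $-\ell$ are at least
$-2$, and the walls where they are negative lie in finitely many
hyperplanes. So $-\ell$ is almost convex.

(6) $\Rightarrow$ (1) The given numbers are the defects of $w$, so $w$
or $-w$ is almost convex.
\end{proof}

The conditions (3)--(6) make sense for any algebra, and this leads to
families of bricks. Recall that a \emph{brick} is a finite dimensional
module whose endomorphism ring is a division ring.

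\begin{cor}
Suppose that $A$ has infinitely many isomorphism classes of bricks and
satisfies one of the conditions \emph{(3)--(6)}. Then some lattice
point lies outside $|\Phi(A)|$, and there are infinitely many
non-isomorphic bricks of the same dimension.
\end{cor}
\begin{proof}
An algebra is $\tau$-tilting finite if and only if it has only
finitely many bricks \cite{DIJ2019}. Thus $A$ is not $E$-finite by
Theorem~\ref{th:main}. Any such algebra has infinitely many bricks of
the same dimension by \cite{MP2026}.
\end{proof}

\begin{rem}
It is shown in \cite{AHIKM2022} that the $g$-polytope
$\{g\in|\Phi(A)|\mid\ell(g)\le 1\}$ is convex if and only if $A$ is
$\tau$-tilting finite and $m(U)\le 2$ for all $U$. By
Theorem~\ref{th:main} one may replace `$\tau$-tilting finite' with
`$E$-finite' in this characterisation.
\end{rem}

\begin{rem}
Suppose that $A$ is a counterexample to Demonet's conjecture. Then
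every weight on $\Phi(A)$ has infinitely many positive and infinitely
many negative defects. Moreover, the almost silting complexes with at
most one middle term have $c$-vectors of unbounded length. We do not
know whether this can happen.
\end{rem}

\begin{exm}
Let $A$ be the path algebra of the quiver with two vertices and
$r\ge 2$ parallel arrows. Almost all exchange triangles come from
almost split sequences of preprojective or preinjective modules, and
they have $r$ middle terms. So (5) holds, and for $r=2$ also (3) and
(4) hold, although $A$ is not $\tau$-tilting finite. Thus none of
these conditions implies finiteness by itself.
\end{exm}

\begin{appendix}
\section{Rational planes}\label{se:planes}

Throughout this appendix $A$ is $E$-finite. For two-term complexes
$X,Y$ and for $x,y\in L$ we set
\[e(X,Y):=\dim\Hom(X,\Si Y)\qquad\text{and}\qquad
  \delta(x,y):=e(T_x,T_y)+e(T_y,T_x).\]
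Then $\delta$ is symmetric, and $\delta(x,y)=0$ means that
$T_x\oplus T_y$ is presilting. The first lemma expresses the familiar
fact that presilting complexes are generic; cf.\ \cite{DF2015}.

\begin{lem}\label{le:generic}
Let $Z,W$ be two-term complexes and $z=[Z]$. Then
\[e(T_z,W)\le e(Z,W)\qquad\text{and}\qquad e(W,T_z)\le e(W,Z).\]
\end{lem}
\begin{proof}
After adding contractible complexes we may assume that $T_z$ and $Z$
have the same terms $P^{-1}$ and $P^0$. The group
$\Aut(P^{-1})\times\Aut(P^0)$ acts on the space
$H=\Hom_A(P^{-1},P^0)$ of differentials. The derivative of the orbit
map at $T_z$ has cokernel $\Hom(T_z,\Si T_z)=0$, so the orbit of $T_z$
is dense. The functions $e(-,W)$ and $e(W,-)$ on $H$ are coranks of
linear maps that depend polynomially on the differential. Thus they
attain their minimum on a non-empty open set, and this set meets the
dense orbit.
\end{proof}

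\begin{lem}\label{le:descent}
For $x,y,u\in L$ we have
\begin{enumerate}
\item $\delta(x+y,u)\le\delta(x,u)+\delta(y,u)$,
\item $\delta(x+y,x)<\delta(x,y)$ and $\delta(x+y,y)<\delta(x,y)$,
  unless $\delta(x,y)=0$.
\end{enumerate}
\end{lem}
\begin{proof}
For (1) apply Lemma~\ref{le:generic} to $Z=T_x\oplus T_y$.

For (2) we may assume by symmetry that there is a morphism
$\xi\colon T_x\to\Si T_y$ with $\xi\neq 0$. Complete it to an exact
triangle $T_y\to Z\to T_x\to\Si T_y$. Then $Z$ is a two-term complex
of class $x+y$. Since $T_x$ and $T_y$ are presilting, there are exact
sequences
\begin{gather*}
\Hom(T_y,T_y)\lto\Hom(T_x,\Si T_y)\lto\Hom(Z,\Si T_y)\lto 0,\\
\Hom(T_x,T_x)\lto\Hom(T_x,\Si T_y)\lto\Hom(T_x,\Si Z)\lto 0.
\end{gather*}
In both of them the identity is sent to $\pm\xi$. So $e(Z,T_y)$ and
$e(T_x,Z)$ are strictly less than $e(T_x,T_y)$. The same triangle
shows that $\Hom(T_y,\Si Z)$ and $\Hom(Z,\Si T_x)$ embed into
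$\Hom(T_y,\Si T_x)$. Thus
\[e(Z,W)+e(W,Z)<\delta(x,y)\qquad\text{for}\qquad W\in\{T_x,T_y\},\]
and it remains to apply Lemma~\ref{le:generic}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{le:complete}]
Fix a cone $\sigma\in\Phi(A)$ and let $u$ be the sum of its
generators. The set
\[M:=\{x\in L\mid\delta(x,u)=0\}\]
is closed under addition by Lemma~\ref{le:descent}(1). For any
$x\in L$ the integers $\delta(x+ju,u)$ with $j\ge 0$ decrease strictly
until they reach zero, by Lemma~\ref{le:descent}(2). So $M$ maps onto
$L/\sigma$, and we write $\bar x$ for the image of $x$.

We show for $x,y\in M$ that
$\bbR_{\ge 0}\bar x+\bbR_{\ge 0}\bar y$ is covered by finitely many
cones of $\Phi(A)/\sigma$, using induction on $\delta(x,y)$. If
$\delta(x,y)=0$, then $T_x\oplus T_y\oplus T_u$ is presilting, and its
cone contains $x$, $y$, and $\sigma$. Otherwise the set in question is
the union of the corresponding sets for the pairs $(x,x+y)$ and
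$(x+y,y)$. The inductive hypothesis applies to both pairs by
Lemma~\ref{le:descent}(2).
\end{proof}
\end{appendix}

\end{document}
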